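\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact $\pi\pi\to K\bar K$ rescattering formulas for giant CP violation in three-body $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The giant CP asymmetries seen by LHCb in charmless three-body $B$ decays between 1 and 1.5 GeV are attributed to $\pi\pi\to K\bar K$ rescattering. This is currently treated either at first order or through a numerical two-channel Omn\`es matrix. We give the general all-order two-channel amplitude in closed form, for arbitrary complex sources, using only the measured $\pi\pi\to\pi\pi$ and $\pi\pi\to K\bar K$ waves. The $K\bar K$ rate difference is the $\pi\pi\to K\bar K$ transition probability times a function in which the threshold cusp and the resonance poles cancel, and this cancellation persists with any number of channels. We then prove two further results for any number of channels. First, the $\pi\pi$ asymmetry around the $K\bar K$ threshold determines the $K\bar K$ asymmetry up to the next threshold, even when charm-loop phases invalidate the usual CPT relation between them. Second, we find necessary and sufficient conditions for a set of rates to be explained by rescattering alone.
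\end{abstract}

\maketitle

Over the last decade the LHCb Collaboration has mapped direct CP violation (CPV) across the Dalitz plots of charged $B$ decays into three light pseudoscalars \cite{LHCb}. Some of the largest effects appear when the neutral meson pair has a mass between 1 and 1.5 GeV, with opposite signs for $\pi^+\pi^-$ and $K^+K^-$. In $B^\pm\to\pi^\pm K^+K^-$, the amplitude assigned to $S$-wave $\pi\pi\to K\bar K$ rescattering carries an asymmetry of $(-66\pm4\pm2)\%$ \cite{LHCbpiKK}.

The explanation by final state interactions (FSI) goes back to \cite{Wolfenstein} and was adapted to these decays in \cite{Bediaga}. At first order in the FSI, the differences between $B^-$ and $B^+$ rates are written
\begin{equation}
\Delta\Gamma_{KK}=-\Delta\Gamma_{\pi\pi}\propto|S_{\pi\pi KK}|\cos(\delta_{\pi\pi KK}+\Phi),
\label{eq:LO}
\end{equation}
up to phase space, with $\Phi$ constant. \'Alvarez Garrote, Cuervo, Magalh\~aes and Pel\'aez \cite{Garrote} inserted here the dispersive $\pi\pi\to K\bar K$ amplitude of \cite{PR}, which reduced the FSI uncertainty by about an order of magnitude. LHCb has since used this input \cite{LHCb26}. However, $|S_{\pi\pi KK}|$ is of order one, so the first-order truncation is not controlled.

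All-order treatments exist. The $S^{1/2}$ prescription \cite{Shalf} enforces unitarity at each energy but does not fix the energy dependence. Heuser {\it et al.} \cite{Heuser} have described $B^\pm\to K^\pm\pi^+\pi^-$ below 1 GeV with a two-channel Omn\`es matrix. They find that charm loops make the sources complex, in which case $\Delta\Gamma_{KK}=-\Delta\Gamma_{\pi\pi}$ no longer holds. Their matrix must be computed numerically, needs phases up to infinite energy, and ties the $\pi\pi$ elasticity $\eta$ to $|S_{\pi\pi KK}|=\sqrt{1-\eta^2}$. In charm decays, Pich, Solomonidi and Vale Silva \cite{PSV} have bounded the asymmetries using the closed form of its determinant, again with two channels. They leave a third channel to future work.

Here we solve the two-channel problem in closed form, for arbitrary sources and without high-energy input, and obtain the exact counterpart of Eq.~\eqref{eq:LO}. For any number of channels, we then derive an identity that replaces $\Delta\Gamma_{KK}=-\Delta\Gamma_{\pi\pi}$, and we characterize the rates that rescattering alone can produce. The results are analytic, and no fit to data is attempted.

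We first fix the notation. We work in the isospin limit with the isoscalar $S$-wave of a meson pair of squared mass $s$. The channels are $1=\pi\pi$, $2=K\bar K$ and possibly others, $x\ge3$, where multipion states count as effective two-body channels. Their phase spaces are $\sigma_j$, with $\sigma_{1,2}=(1-4m_{\pi,K}^2/s)^{1/2}$. The diagonal matrix $\Sigma$ has entries $\sigma_j$ for open channels and zero for closed ones. The symmetric scattering matrix is $S=1+2i\Sigma^{1/2}T\Sigma^{1/2}$. Two of its elements are known from dispersive analyses of data \cite{pipi,PR}:
\begin{align}
S_{11}&=1+2i\sigma_1t=\eta e^{2i\delta},& t&\equiv T_{11},\nonumber\\
S_{12}&=2i\sqrt{\sigma_1\sigma_2}\,g,& g&\equiv T_{12}=|g|e^{i\phi}.\nonumber
\end{align}
Here $S_{12}$ and $\phi$ are the $S_{\pi\pi KK}$ and $\delta_{\pi\pi KK}$ of Eq.~\eqref{eq:LO}. The $B^\pm$ partial waves form vectors ${\cal A}^\pm$. Up to a common kinematic factor, the rates are $\Gamma_j^\pm=\sigma_j|{\cal A}^\pm_j|^2$, and $\Delta\Gamma_j=\Gamma_j^--\Gamma_j^+$.

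As in \cite{Heuser}, our dynamical assumption is unitarity in the pair mass. Writing $F=F(s+i0)$ and $\tilde F=F(s-i0)$, it reads
\begin{equation}
F-\tilde F=2i\,\tilde T\,\Sigma\,F,
\label{eq:unit}
\end{equation}
both for $F={\cal A}^\pm$ and for each column of $T$. We have $\tilde T=T^*$, but we impose no reality condition on ${\cal A}^\pm$, so weak and charm-loop phases are arbitrary.

Let $\cal D$ be a domain, symmetric about the real axis, that meets it in a subinterval of $(0,s_0)$ containing $4m_K^2$. We assume that $T$ and ${\cal A}^\pm$ are analytic in $\cal D$ except for the cut \eqref{eq:unit}, on which they have continuous boundary values. Outside $\cal D$ they may have any singularity, including left-hand cuts. We also assume that $g$ does not vanish on the cut, as is the case for the amplitude of \cite{PR} below 1.47 GeV.

Suppose first that only $\pi\pi$ and $K\bar K$ are open below $s_0$. Let $J(s)=-(4m_\pi^2/s-1)^{1/2}$, which equals $i\sigma_1$ in the physical region. We prove in Appendix~\ref{app:A} that {\em every} solution of Eq.~\eqref{eq:unit} is
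\begin{equation}
\begin{aligned}
{\cal A}^\pm_{\pi\pi}&=p^\pm+t\,(q^\pm+Jp^\pm),\\
{\cal A}^\pm_{KK}&=g\,(q^\pm+Jp^\pm),
\end{aligned}
\label{eq:main}
\end{equation}
with unique functions $p^\pm(s)$ and $q^\pm(s)$ that have no cut in $\cal D$. They are analytic there except for possible poles at zeros of $g$. Conversely, any analytic $p^\pm,q^\pm$ give a solution. All rescatterings are thus summed, on both sides of the $K\bar K$ threshold, with no integral equation and no $K\bar K\to K\bar K$ amplitude. The Omn\`es amplitudes of \cite{Heuser} are particular cases.

Equation~\eqref{eq:main} has close antecedents. Au, Morgan and Pennington \cite{AMP} write ${\cal A}=T\alpha$, which requires the whole $T$ matrix and the zeros of its determinant. Van Beveren and Rupp \cite{vBR} verified that a direct term plus rescattering, a form that includes Eq.~\eqref{eq:main}, satisfies unitarity. What we add is that the measured column of $T$ already generates all solutions, together with the consequences for CPV.

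To obtain these, define
\begin{equation}
u^\pm=\frac{q^\pm+i\sigma_1p^\pm}{2\sqrt{\sigma_1}},\qquad
v^\pm=\frac{q^\pm-i\sigma_1p^\pm}{2\sqrt{\sigma_1}}.\nonumber
\end{equation}
Substituting $t=(S_{11}-1)/(2i\sigma_1)$ in Eq.~\eqref{eq:main} gives $\Gamma^\pm_{\pi\pi}=|S_{11}u^\pm-v^\pm|^2$ and $\Gamma^\pm_{KK}=|S_{12}u^\pm|^2$. Hence
\begin{align}
\Delta\Gamma_{KK}&=|S_{12}|^2X,\label{eq:dKK}\\
\Delta\Gamma_{\pi\pi}&=\eta^2X+Y-2\eta\,{\rm Re}\big(e^{2i\delta}Z\big),\label{eq:dpp}
\end{align}
where
\begin{gather}
X=|u^-|^2-|u^+|^2,\qquad Y=|v^-|^2-|v^+|^2,\nonumber\\
Z=u^-(v^-)^*-u^+(v^+)^*.\nonumber
\end{gather}
Continued in $s$, these three functions are analytic in ${\cal D}'={\cal D}\setminus(-\infty,4m_\pi^2]$, apart from zeros of $g$. The $K\bar K$ cusp and the poles of the $f_0$ resonances therefore enter only through the measured $\eta$, $\delta$ and $|S_{12}|$.

Equations~\eqref{eq:dKK} and \eqref{eq:dpp} are the exact replacement for Eq.~\eqref{eq:LO}. They are linear in the unknown functions, and the same $X$ appears in both. Note also that $S_{12}$ cancels in the normalized $K\bar K$ asymmetry, $X/(|u^-|^2+|u^+|^2)$. A constant asymmetry across the rescattering region, as assumed in \cite{LHCbpiKK}, is thus the leading term of an exact expansion.

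Consider now {\em pure rescattering}, meaning that the pair FSI provide the only strong phases. Then ${\cal A}^\pm=A+Be^{\pm i\gamma}$, where $\gamma$ is the weak phase, $\tilde A=A^*$ and $\tilde B=B^*$. The functions $p_{A,B}$ and $q_{A,B}$ associated with $A$ and $B$ are then real, so that $v^\pm=(u^\mp)^*$. It follows that $Y=-X$, $Z=0$ and $X={\rm Im}[q^-(p^-)^*]$, that is,
\begin{equation}
\Delta\Gamma_{KK}=-\Delta\Gamma_{\pi\pi}=\sin\gamma\,(q_Ap_B-q_Bp_A)\,|S_{12}|^2.
\label{eq:pure}
\end{equation}
This makes the dominance of rescattering testable, since a nonzero $X+Y$ or $Z$ requires another strong phase.

Equation~\eqref{eq:pure} differs from Eq.~\eqref{eq:LO} in two ways. First, there is no cosine, so the motion of $\phi$ does not force a change of sign. Appendix~\ref{app:A} traces the cosine to a special choice of source. Second, the exact asymmetry contains only integer powers of $\sigma_2$, whereas $|S_{12}|\propto\sigma_2^{1/2}$. For the same reason, a rescattering line shape should be built from $g$, and not from $S_{12}$ as in \cite{Garrote,LHCb26}.

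In applications the complex zeros of $g$ need not be located. They are all carried by a real function $h$, obtained from $g$ with one integral, and $h^2X$, $h^2Y$ and $h^2Z$ are analytic throughout ${\cal D}'$ (Appendix~\ref{app:A}). If the remaining singularities lie on the real axis outside $(4m_\pi^2,s_0)$, these products have power series convergent for $|z|<1$, with
\begin{equation}
z=\frac{y-y_0}{y+y_0},\qquad y=\sqrt{\frac{s-4m_\pi^2}{s_0-s}}.\nonumber
\end{equation}
For $\sqrt{s_0}=1.47$ GeV and $y_0=1.167$, the range from 0.9 to 1.3 GeV has $|z|<0.23$. An expansion in the strength of the FSI is thus traded for one that converges geometrically.

Let us now open further channels, such as $\eta\eta$ and $4\pi$, so that $\eta$ and $|S_{12}|$ become independent. Equation~\eqref{eq:main} still defines $p^\pm$ and $q^\pm$, and Eqs.~\eqref{eq:dKK} and \eqref{eq:dpp} keep their form. The functions $u^\pm$ and $v^\pm$ remain analytic at the $K\bar K$ threshold. They also remain finite at every simple, nondegenerate resonance pole coupled to $\pi\pi$ and $K\bar K$, however inelastic (Appendix~\ref{app:B}). What changes is that $p^\pm$ and $q^\pm$ may have cuts due to the new channels, with the discontinuities given in Eqs.~\eqref{eq:discr} and \eqref{eq:discp}. Taking them analytic is then no longer general, but still gives exactly unitary amplitudes in which the measured $\eta$ and $|S_{12}|$ can be used together.

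With complex sources or more channels, CPT does not relate $\Delta\Gamma_{KK}$ to $\Delta\Gamma_{\pi\pi}$. Analyticity, however, does. Expand the $\pi\pi$ asymmetry on each side of the $K\bar K$ threshold,
\begin{equation}
\Delta\Gamma_{\pi\pi}=
\begin{cases}
\sum_n d_n\,\sigma_2^n,& s>4m_K^2,\\[2pt]
\sum_n c_n\,|\sigma_2|^n,& s<4m_K^2.
\end{cases}\nonumber
\end{equation}
Then, for any sources and any number of channels,
\begin{equation}
\Delta\Gamma_{KK}=2\left|\frac{S_{22}}{S_{12}}\right|^2\sum_{n\ge1}\big[d_{2n}-(-1)^nc_{2n}\big]\sigma_2^{2n}.
\label{eq:cusp}
\end{equation}
The proof is in Appendix~\ref{app:B}. The series converges near threshold, and the identity extends by analytic continuation within $\cal D$ up to the next threshold. Where only two channels are open, $|S_{22}/S_{12}|^2=\eta^2/(1-\eta^2)$. In all cases the leading term needs only $|g|$:
\begin{equation}
\Delta\Gamma_{KK}=\frac{d_2+c_2}{2\sigma_1|g|^2}\,\sigma_2+O(\sigma_2^2).
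\label{eq:cusplead}
\end{equation}

The mechanism is the Wigner cusp, which Cabibbo used to extract $\pi\pi$ scattering lengths from $K\to3\pi$ \cite{cusp}. That method rests on the linear term, which depends on the relative phase of two production amplitudes. This phase is unknown in $B$ decays, but it cancels in Eq.~\eqref{eq:cusp}. So does any contribution without a $K\bar K$ branch point, including the isospin-2 wave found to be essential in \cite{Heuser}. Thus $X$ is uniquely determined by $\Delta\Gamma_{\pi\pi}$. A sufficiently precise fit of Eq.~\eqref{eq:dpp} to $B^\pm\to K^\pm\pi^+\pi^-$ across 1 GeV therefore predicts the isoscalar $S$-wave rate difference in $B^\pm\to K^\pm K^+K^-$, including its sign and normalization.

Finally, we ask which rates pure rescattering can produce at a given $s$ when the additional channels are unknown. Let $\Gamma_R^\pm$ be the summed rates into those channels, and let $\epsilon^2=1-\eta^2-|S_{12}|^2$, which is measured. The six rates $\Gamma^\pm_{\pi\pi}$, $\Gamma^\pm_{KK}$, $\Gamma^\pm_R$ arise from pure rescattering, for some symmetric unitary $S$ with the given $S_{11}$ and $S_{12}$, {\em if and only if}
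\begin{equation}
\Delta\Gamma_{\pi\pi}+\Delta\Gamma_{KK}+\Delta\Gamma_R=0
\label{eq:CPT}
\end{equation}
and there is one angle $\psi$ such that, for both signs,
\begin{equation}
\Big|\,\big|\sqrt{\Gamma^\mp_{\pi\pi}}-\eta e^{i\psi}\sqrt{\Gamma^\pm_{\pi\pi}}\big|
-|S_{12}|\sqrt{\Gamma^\pm_{KK}}\,\Big|\le\epsilon\sqrt{\Gamma^\pm_R}.
\label{eq:region}
\end{equation}
This is proved in Appendix~\ref{app:C}. Equation~\eqref{eq:CPT} is the known CPT sum rule \cite{Wolfenstein}, and the necessity of Eq.~\eqref{eq:region} is a Cauchy--Schwarz argument of the kind used for form factors in \cite{EL}. Unitarity constraints on charm asymmetries were studied for two and three channels in \cite{FMS}. Here the number of channels is arbitrary, and sufficiency shows that no stronger constraint follows from $S_{11}$ and $S_{12}$ at that energy. Given the $\pi\pi$ and $K\bar K$ rates, the two conditions fix the smallest production of other states that a rescattering explanation requires.

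As an illustration, take $\epsilon=0$ and let $\alpha_j=\Delta\Gamma_j/(\Gamma_j^-+\Gamma_j^+)$. The two asymmetries then have opposite signs, and
\begin{equation}
|\alpha_{\pi\pi}|\ge\frac{(1-\eta^2)\,|\alpha_{KK}|}{1+\eta^2+2\eta\sqrt{1-\alpha_{KK}^2}}.
\label{eq:lower}
\end{equation}
Suppose the $-66\%$ of \cite{LHCbpiKK} is the local isoscalar asymmetry and is due to two-channel rescattering. Then the isoscalar $S$-wave of $B^\pm\to\pi^\pm\pi^+\pi^-$ must have an asymmetry above $+13\%$ at every such mass where $\eta\le0.7$.

These results have limits. Equation~\eqref{eq:main} is not a formula for the Omn\`es matrix itself, because $p^\pm$ and $q^\pm$ have left-hand cuts and must be fitted. How many terms are needed, and whether the fits of \cite{Garrote,Heuser} improve, can only be decided with data. Such fits must include the other partial waves and the kaon mass splitting. The prediction based on Eq.~\eqref{eq:cusp} is an analytic continuation, so its errors grow away from threshold. Crossed-channel resonances such as the $K^*(892)$ shrink $\cal D$ unless they are treated explicitly, which Appendix~\ref{app:A} does with two further integrals.

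In summary, the all-order $\pi\pi\leftrightarrow K\bar K$ contribution to CPV in three-body $B$ decays has a closed form built from measured amplitudes, Eqs.~\eqref{eq:main}--\eqref{eq:dpp}. For any number of channels, Eq.~\eqref{eq:cusp} links the $\pi\pi$ and $K\bar K$ asymmetries whatever the short-distance phases, and Eqs.~\eqref{eq:CPT} and \eqref{eq:region} decide whether rescattering alone can account for them.

\appendix

\section{Derivation of the closed form}
\label{app:A}

We drop the $\pm$ label and keep any number of channels, with unit vectors $e_j$. Given a solution $\cal A$, define
\begin{equation}
r=\frac{{\cal A}_2}{g},\quad b={\cal A}-r\,Te_1,\quad p=b_1,\quad q=r-Jp.\nonumber
\end{equation}
Then $b_2=0$, and this is the only choice of $p,q$ for which Eq.~\eqref{eq:main} holds.

Both $\cal A$ and $Te_1$ obey $\tilde F=(1-2i\tilde T\Sigma)F$, so that $\tilde{\cal A}-r\tilde Te_1=b-2i\tilde T\Sigma b$. Inserting $\tilde{\cal A}=\tilde b+\tilde r\,\tilde Te_1$ gives
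\begin{equation}
(r-\tilde r-2i\sigma_1p)\,\tilde Te_1+b-\tilde b=2i\sum_x\sigma_xb_x\tilde Te_x,
\label{eq:master}
\end{equation}
where $x$ runs over the open channels other than 1 and 2. The $K\bar K$ phase space has dropped out because $b_2=0$. The second and first components of Eq.~\eqref{eq:master} yield
\begin{align}
r-\tilde r-2i\sigma_1p&=2i\sum_x\sigma_xb_x\Big(\frac{T_{2x}}{g}\Big)^*,\label{eq:discr}\\
p-\tilde p&=2i\sum_x\sigma_xb_x\Big(T_{1x}-\frac{t\,T_{2x}}{g}\Big)^*.\label{eq:discp}
\end{align}

With two channels the sums are empty. Then $p=\tilde p$ and, since $J=-\tilde J=i\sigma_1$ on the cut, also $q=\tilde q$. Both functions are continuous across the cut, because $g\neq0$ there, and hence analytic on it by Morera's theorem. Off the cut they can be singular only where $g=0$. This proves Eq.~\eqref{eq:main}.

Conversely, let $p,q$ be analytic and set ${\cal A}=pe_1+(q+Jp)Te_1$. Then $b=\tilde b=pe_1$ and $r-\tilde r=2i\sigma_1p$. Therefore Eq.~\eqref{eq:master}, which is equivalent to Eq.~\eqref{eq:unit} for $\cal A$, holds for any number of channels.

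To treat the zeros of $g$ in the two-channel case, introduce the one-channel Omn\`es function \cite{Omnes} of the phase $\phi$, taken H\"older continuous with $\phi(4m_\pi^2)=0$:
\begin{equation}
\Omega(s)=\exp\left[\frac{s}{\pi}\int_{4m_\pi^2}^{s_0}\frac{\phi(s')\,ds'}{s'(s'-s)}\right],\qquad h=\frac{g}{\Omega}.\nonumber
\end{equation}
Since $h$ is real on the cut, it is analytic in $\cal D$. The function $\Omega$ has no zeros in $\cal D$, so $hr={\cal A}_2/\Omega$ and $hp=(g{\cal A}_1-t{\cal A}_2)/\Omega$ have no poles. Thus $hp$ and $hq$ are analytic in $\cal D$. Continuing each complex conjugate as $u(s^*)^*$ or $v(s^*)^*$, we conclude that $h^2X$, $h^2Y$ and $h^2Z$ are analytic in ${\cal D}'$. Extending the integral beyond $s_0$ only multiplies $h$ by an analytic factor without zeros, so no high-energy information is involved.

As a check, take the $P$-vector form \cite{Aitchison}, with $T=(1-iK\Sigma)^{-1}K$ and ${\cal A}=(1-iK\Sigma)^{-1}P$ above the $K\bar K$ threshold. Multiplying Eq.~\eqref{eq:main} by $1-iK\Sigma$ gives $P=pe_1+qKe_1$, that is,
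\begin{equation}
q=P_2/K_{12},\qquad p=P_1-K_{11}P_2/K_{12}.\nonumber
\end{equation}
These have no right-hand cut, and factorized poles shared by $P$ and $K$ cancel in them.

This form also shows where the cosine of Eq.~\eqref{eq:LO} comes from. Using $\det S=e^{2i\phi}$ and $S_{22}=\eta e^{2i(\phi-\delta)}$,
\begin{equation}
\frac{g}{K_{12}}=\det\frac{1+S}{2}=\frac{e^{i\phi}}{2}\big[\cos\phi+\eta\cos(2\delta-\phi)\big].\nonumber
\end{equation}
For $P=P_A+P_Be^{\pm i\gamma}$ with real $P_{A,B}$, Eq.~\eqref{eq:pure} becomes
\begin{equation}
\Delta\Gamma_{KK}=2\sigma_1\sigma_2W|g|\sin\gamma\,\big[\cos\phi+\eta\cos(2\delta-\phi)\big],\nonumber
\end{equation}
with $W=P_{A2}P_{B1}-P_{B2}P_{A1}$. The bracket vanishes at the poles of $K$, where $W$ generically has poles too. Its zeros survive only for special sources, such as constant $P$.

Third-particle effects are included as follows, again for two channels. In the Khuri--Treiman scheme \cite{KT} the partial wave is ${\cal A}+\hat{\cal A}$, where $\hat{\cal A}$ is the projection of the crossed-channel terms, and ${\cal A}-\tilde{\cal A}=2i\tilde T\Sigma({\cal A}+\hat{\cal A})$. Write ${\cal A}=N(p,q)^T$, where $N$ has columns $e_1+JTe_1$ and $Te_1$, and $\det N=g$. Since $\tilde N=(1-2i\tilde T\Sigma)N$, the jump of $(p,q)^T$ is $2i\tilde N^{-1}\tilde T\Sigma\hat{\cal A}$.

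Applying Eq.~\eqref{eq:main} to the columns of $T$ shows that $N^{-1}T$ has no cut. Its columns are $(0,1)^T$ and $(p_2,q_2)^T$, with real $p_2,q_2$ given by $q_2+i\sigma_1p_2=T_{22}/g$. Hence, for a given $\hat{\cal A}$,
\begin{align}
p&=p_0+\int_{4m_K^2}^{s_0}\frac{ds'}{\pi}\,\frac{\sigma_2p_2\hat{\cal A}_2}{s'-s},\nonumber\\
q&=q_0+\int_{4m_\pi^2}^{s_0}\frac{ds'}{\pi}\,\frac{\sigma_1\hat{\cal A}_1+\Sigma_{22}\,q_2\hat{\cal A}_2}{s'-s},\nonumber
\end{align}
where $p_0,q_0$ have no cut in $\cal D$. Here $T_{22}$ is needed only above the $K\bar K$ threshold, where $S_{22}=S_{11}^*\,g/g^*$.

\section{$K\bar K$ threshold and resonance poles}
\label{app:B}

We use the standard relations between Riemann sheets \cite{sheets}, which we rederive in our notation, taking $\det T\not\equiv0$ as usual. Let ${\cal J}={\rm diag}(J_j)$, where $J_j$ is the continuation of $i\sigma_j$. By Eq.~\eqref{eq:unit}, $T^{-1}+{\cal J}$ and $T^{-1}F$ have no right-hand cut, so they are the same on all sheets. On the sheet $C$ where a subset ${\cal J}_C$ of the $J_j$ changes sign, $(T^C)^{-1}=T^{-1}+2{\cal J}_C$ and $F^C=T^CT^{-1}F$. Therefore
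\begin{equation}
F-F^C=2\,T^C{\cal J}_CF.
\label{eq:sheet}
\end{equation}

Consider a resonance pole $T^C_{jl}\simeq\xi_j\xi_l/(s_R-s)$, with $s_R$ in $\cal D$ and $\xi_1\xi_2\neq0$. Equation~\eqref{eq:sheet} gives ${\cal A}^C_j\simeq\xi_j\beta/(s_R-s)$ for some $\beta$. Then $r\to\beta/\xi_1$ is finite, and the residue of $b_j$ is proportional to $\xi_j\beta-\xi_j\xi_1(\beta/\xi_1)=0$. Thus $p$, $q$, $u$ and $v$ are finite at $s_R$.

Near the $K\bar K$ threshold we use the variable $k=\sigma_2$, with $J_2=ik$ and $k=i|k|$ below threshold. The other $J_j$, taken on the upper side of their cuts, are analytic in $k^2$. Hence $T$ and $F$ are meromorphic in $k$ and, being finite at $k=0$, analytic there. Equation~\eqref{eq:sheet} reads $F(k)-F(-k)=2ik\,F_2(k)\,T(-k)e_2$. The choice $F=Te_2$ gives $T(-k)e_2=T(k)e_2/S_{22}$, and so
\begin{equation}
F(k)-F(-k)=\frac{2ik\,F_2(k)}{S_{22}(k)}\,T(k)e_2.
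\label{eq:flip}
\end{equation}
The second component says that $F_2(-k)=F_2(k)/S_{22}$, both for $F={\cal A}$ and for $F=Te_1$. Hence $r$ is even in $k$. Then $b={\cal A}-rTe_1$ also obeys Eq.~\eqref{eq:flip}, and it is even because $b_2=0$. This proves that $u$ and $v$ are analytic in $s$ at $4m_K^2$.

To obtain Eq.~\eqref{eq:cusp}, split ${\cal A}_1=E+kG$, with $E$ and $G$ analytic in $k^2$. The first component of Eq.~\eqref{eq:flip} gives $G=ig{\cal A}_2/S_{22}$. Above and below threshold, respectively,
\begin{align}
\Gamma_{\pi\pi}&=\sigma_1\big[|E|^2+k^2|G|^2+2k\,{\rm Re}(E^*G)\big],\nonumber\\
\Gamma_{\pi\pi}&=\sigma_1\big[|E|^2-k^2|G|^2-2|k|\,{\rm Im}(E^*G)\big].\nonumber
\end{align}
For real $s$, the functions $\sigma_1$, $|E|^2$, $|G|^2$ and $E^*G$ are power series in $k^2$, with the same coefficients on both sides. The last term of each line is therefore odd in $|k|$. The even parts, written as series in $k^2$, differ by
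\begin{equation}
2\sigma_1k^2|G|^2=\frac{|S_{12}|^2}{2|S_{22}|^2}\,\Gamma_{KK}\qquad(k>0).\nonumber
\end{equation}
Subtracting $B^+$ from $B^-$, and using $|k|^{2n}=(-1)^nk^{2n}$ below threshold, we obtain Eq.~\eqref{eq:cusp}. Equation~\eqref{eq:cusplead} follows from $S_{22}=1+O(k)$ and $|S_{12}|^2=4\sigma_1k|g|^2$.

An added amplitude without a $K\bar K$ branch point changes only $E$, so it cancels. The full $\pi^+\pi^-$ $S$-wave distribution can thus be used in Eq.~\eqref{eq:cusp}, after dividing by its isoscalar weight $2/3$.

As a check, take pure two-channel rescattering. Then $c_n=0$, and $\Delta\Gamma_{\pi\pi}=-(1-\eta^2)X$ above threshold. Under $k\to-k$ we have $S_{22}\to1/S_{22}$ and hence $\eta\to1/\eta$. The even part of $\Delta\Gamma_{\pi\pi}$ is then $(1-\eta^2)^2X/(2\eta^2)$, and Eq.~\eqref{eq:cusp} returns $\Delta\Gamma_{KK}=(1-\eta^2)X$, as CPT requires.

\section{Rates allowed by pure rescattering}
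\label{app:C}

Let $a^\pm=\Sigma^{1/2}{\cal A}^\pm$, restricted to open channels. Pure rescattering means $\tilde{\cal A}^\pm=({\cal A}^\mp)^*$, so that Eq.~\eqref{eq:unit} becomes
\begin{equation}
a^\mp=S\,(a^\pm)^*.
\label{eq:aSa}
\end{equation}

We first prove necessity. Unitarity of $S$ gives $\|a^+\|=\|a^-\|$, which is Eq.~\eqref{eq:CPT}. With $D^\pm=a_1^\mp-S_{11}(a_1^\pm)^*$, the first row of Eq.~\eqref{eq:aSa} is
\begin{equation}
D^\pm-S_{12}(a_2^\pm)^*=\sum_{x\ge3}S_{1x}(a_x^\pm)^*.
\label{eq:row}
\end{equation}
Here $|D^\pm|=|\sqrt{\Gamma^\mp_{\pi\pi}}-\eta e^{i\psi}\sqrt{\Gamma^\pm_{\pi\pi}}|$, with the same $\psi=2\delta-\arg a_1^+-\arg a_1^-$ for both signs. By the Cauchy--Schwarz inequality, the right-hand side has modulus at most $\epsilon\sqrt{\Gamma_R^\pm}$. The triangle inequality then gives Eq.~\eqref{eq:region}.

For sufficiency we construct a solution with four channels. Choose $a_1^\pm$ with the prescribed moduli and with phases that reproduce $\psi$. Choose $a_2^\pm$ with the prescribed moduli and with $S_{12}(a_2^\pm)^*$ in phase with $D^\pm$. By Eq.~\eqref{eq:region}, the left-hand side $L^\pm$ of Eq.~\eqref{eq:row} then satisfies $|L^\pm|\le\epsilon\sqrt{\Gamma_R^\pm}$. Set $a_3^\pm=(L^\pm)^*/\epsilon$, or zero if $\epsilon=0$, and $a_4^\pm=(\Gamma_R^\pm-|a_3^\pm|^2)^{1/2}$.

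Let $w=(S_{11},S_{12},\epsilon,0)^T$, and take the scalar product antilinear in its first argument. By construction and by Eq.~\eqref{eq:CPT},
\begin{equation}
\|w\|=1,\quad\|a^+\|=\|a^-\|,\quad\langle a^\pm,w\rangle=\langle e_1,a^\mp\rangle.\nonumber
\end{equation}
Let $\Theta$ exchange $e_1\leftrightarrow w$ and $a^+\leftrightarrow a^-$. These relations state that $\langle\Theta f,\Theta f'\rangle=\langle f',f\rangle$ for any two of the four vectors. The antilinear extension of $\Theta$ therefore preserves the norm of every linear combination of them. It is thus well defined on their span, where it is antiunitary with $\Theta^2=1$. Extend it to the orthogonal complement by complex conjugation in any orthonormal basis.

Now define $Sf=\Theta(f^*)$. This matrix is unitary, and $\Theta^2=1$ gives $SS^*=1$, so it is symmetric. Its first column is $w$, and it satisfies Eq.~\eqref{eq:aSa}. This completes the proof.

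For $\epsilon=0$ and $\eta<1$, channels 1 and 2 decouple from the rest and $|S_{22}|=\eta$. Equation~\eqref{eq:region} then also holds with $\pi\pi$ and $K\bar K$ exchanged, for some angle $\psi'$. Its right-hand side vanishes, so equating the squares of the two moduli and adding both signs gives
\begin{equation}
\frac{\Gamma^-_{\pi\pi}+\Gamma^+_{\pi\pi}}{\Gamma^-_{KK}+\Gamma^+_{KK}}
=\frac{1+\eta^2-2\eta\sqrt{1-\alpha_{KK}^2}\cos\psi'}{1-\eta^2}.\nonumber
\end{equation}
Since $\Delta\Gamma_{\pi\pi}=-\Delta\Gamma_{KK}$, the left-hand side equals $-\alpha_{KK}/\alpha_{\pi\pi}$, and $\cos\psi'\ge-1$ yields Eq.~\eqref{eq:lower}. That bound decreases with $\eta$. For $\eta=0.7$ and $|\alpha_{KK}|=0.66$ it equals $0.3366/2.542=0.132$.

\end{document}
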